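\documentclass[12pt]{article}
\usepackage{mathtools,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\Mloc}{\mathcal{M}_{\mathrm{loc}}(\R)}
\newcommand{\M}{\mathcal{M}_{\mathrm{loc},\unif}(\R)}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\let\eps\varepsilon
\let\phi\varphi
\let\le\leqslant
\let\ge\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The exact eigenvalue-free region for one-dimensional Schr\"odinger operators under a weak Gordon condition}
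\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which complex numbers can be eigenvalues of a Schr\"odinger operator on the line whose potential is a measure with Gordon exponent at least $C$ and mean total variation at most $M$. They are the points at distance at most $M$ from $\{-w^2;\ \Re w\ge C\}$. The proof rests on an optimal criterion involving the growth of a single solution. For sums of two periodic measures we exclude eigenvalues wherever the Lyapunov exponent is below the Liouville exponent of the ratio of the periods. Two Dirac combs show that this threshold is exact for every irrational ratio.

MSC2020: 34L15, 34L40, 81Q10, 81Q12

Key words: Schr\"odinger operators, Gordon's theorem, Lyapunov exponent, quasiperiodic potential
\end{abstract}

\section{Introduction}

The subject of this paper is the point spectrum of
\[ H_\mu=-\Delta+\mu \]
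in $L_2(\R)$, for a complex local measure $\mu$ that nearly repeats itself on three long adjacent intervals. We measure the defect of the repetition by
\[ \omega_\mu(p):=\|\mu-\mu(\cdot+p)\|_{[-p,p]}, \]
using the Wasserstein type seminorm of Seifert and Vogt \cite{SV}, which is recalled in Section~2. The \emph{Gordon exponent} and the \emph{mean total variation} of $\mu$ are
\[
 C_\mu:=\limsup_{p\to\infty}\frac{-\ln\omega_\mu(p)}{p},\qquad
 M_\mu:=\limsup_{r\to\infty}\frac{\max\{|\mu|((-r,0]),\,|\mu|((0,r])\}}{r}.
\]

That good repetitions exclude eigenvalues is due to Gordon \cite{Go}. His theorem was extended to locally integrable potentials in \cite{DS}, to distributions in \cite{HM} and to measures in \cite{Se1}. For uniformly locally bounded $\mu$ with $C_\mu>0$, Seifert and Vogt \cite[Theorem~5.4, Remark~5.7]{SV} proved that there is no eigenvalue in the disc
\begin{equation}\label{eq:disc}
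 |z|<C_\mu^2-M_\mu^{\unif},\qquad M_\mu^{\unif}:=\inf_{r>0}\,\sup_{a\in\R}\tfrac1r|\mu|((a,a+r])\ge M_\mu .
\end{equation}
They also gave an example with $M_\mu^{\unif}=0$ and eigenvalue $-C_\mu^2$. Bounds of this form for Jacobi and Sturm--Liouville operators are in \cite{Se2,Se3}.

A second line of work compares the rate of repetition with a Lyapunov exponent. For bounded potentials on $\Z$, the sharp Gordon lemma of Avila, You and Zhou \cite{AYZ}, in the form given by Liu \cite{Li2}, excludes eigenvalues where that rate exceeds the growth rate of the transfer matrices, taken uniformly over all starting points. See \cite{JK2} for discontinuous sampling functions and \cite{Li3} for a doubled threshold in the smooth symmetric case. In the continuum, Liu \cite{Li1} excluded eigenvalues with $L(E)<s\beta$ for bounded quasiperiodic potentials that are piecewise $s$-H\"older in one variable. Here $L$ is the Lyapunov exponent and $\beta$ the Liouville exponent of the frequency. The matching localization results known to us, such as \cite{AYZ,JL,JK1,JLS}, are for discrete operators. We go beyond these results in three respects.

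First, we replace the disc \eqref{eq:disc} by the exact region. If $C_\mu\ge C>0$ and $M_\mu\le M$, then all eigenvalues of $H_\mu$ lie in
\[
 \cR(C,M):=\{\zeta-w^2;\ |\zeta|\le M,\ \Re w\ge C\},
\]
and every point of $\cR(C,M)$ is an eigenvalue for some such $\mu$ (Theorems~\ref{thm:region} and~\ref{thm:sharp}). Uniform local boundedness is not needed. The disc \eqref{eq:disc} is empty when $M_\mu^{\unif}\ge C_\mu^2$, whereas the complement of $\cR(C,M)$ is always unbounded. For real measures the optimal statement is that every eigenvalue is at most
\[
 E(C,M):=\begin{cases} M-C^2&\text{if }M\le 2C^2,\\ M^2/(4C^2)&\text{if }M\ge 2C^2.\end{cases}
\]

Second, the underlying criterion needs no uniform bound on transfer matrices. For uniformly locally bounded $\mu$ it says that, if $z$ is an eigenvalue and $v$ is a second solution, then $\omega_\mu(p)\|v\|_{L_2(0,p)}\to\infty$ (Theorem~\ref{thm:crit}). No rate of divergence can be prescribed.

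Third, for the sum of a $1$-periodic and an $\alpha$-periodic measure we exclude eigenvalues with $L(z)<\beta(\alpha)$, without any regularity (Theorem~\ref{thm:qp}). For sums, this removes the factor $s$ from \cite{Li1}. Conversely, for two attractive Dirac combs the bottom of the spectrum is an eigenvalue as soon as $L>\beta(\alpha)$ there (Theorem~\ref{thm:combs}). It follows that the Liouville condition under which \cite[Example~5.8]{SV} excludes all eigenvalues of all such sums is also necessary. We do not decide the borderline case $L=\beta(\alpha)$, nor the sharpness of \cite{Li1} among bounded potentials.

\medskip

We use the setting of \cite{SV}. The space $\Mloc$ consists of the local measures, i.e., the set functions that are complex Radon measures on each compact set. Its subspace $\M$ is defined by $\|\mu\|_\unif:=\sup_a|\mu|((a,a+1])<\infty$. A \emph{solution} of $H_\mu y=zy$ is a continuous function with $y''=y(\mu-z\lambda)$ in the sense of distributions, $\lambda$ being Lebesgue measure. Solutions are locally Lipschitz, $y'$ is locally of bounded variation, and initial value problems are uniquely solvable \cite[Sections~3 and~4]{SV}. The operator $H_\mu$ is the maximal one, so $z$ is an eigenvalue if and only if there is a nonzero solution in $L_2(\R)$. For $\mu\in\M$ it coincides with the form sum \cite[Theorem~3.6]{SV}.

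\smallskip

\textit{Notation.} The transfer matrix $T_z(t,s)$ maps $(y(s),y'(s+))$ to $(y(t),y'(t+))$ and has determinant $1$. We put
\[ \gamma_\mu(z):=\limsup_{t\to+\infty}\tfrac1t\ln\|T_z(t,0)\|\in[0,\infty]. \]
We write $W(f,g):=fg'-f'g$, and $\|\cdot\|_{q,J}$ for the norm of $L_q(J)$. A \emph{unit interval} is a compact interval of length $1$. The letter $c$ denotes positive constants that may change from line to line.

Sections~2 and~3 contain the estimates on measures and on solutions. Section~4 proves the results on absence of eigenvalues. Their sharpness is shown in Section~5 for general measures and in Section~6 for quasiperiodic ones.

\section{Seminorms and primitives}

\begin{definition}[\cite{SV}]
For $\nu\in\Mloc$ and a compact interval $I$, let $\|\nu\|_I$ be the supremum of $|\int\phi\,d\nu|$ over all Lipschitz functions $\phi$ on $\R$ with $\spt\phi\subseteq I$, $\diam\spt\phi\le2$ and $\|\phi'\|_\infty\le1$.
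\end{definition}

For $I=[a,b]$ with $b-a\ge1$, let $\cJ(I)$ consist of $[b-1,b]$ and of the intervals $[a+k,a+k+1]\subseteq I$, $k\in\N_0$. Almost every point of $I$ lies in one or two of them. For Lipschitz $h$ put
\[ [h]_I:=\sum_{J\in\cJ(I)}\bigl(\|h\|_{\infty,J}+\|h'\|_{\infty,J}\bigr). \]

\begin{lemma}\label{lem:prim}
Let $F'=h\nu$ on $(a,b)$ in the sense of distributions, and let $F_0:=\int_a^{a+1}F$. Then, with an absolute constant $c$,
\[ \|F-F_0\|_{1,J}\le c\,\|\nu\|_I\,[h]_I\qquad\text{for all unit intervals }J\subseteq I. \]
\end{lemma}

\begin{proof}
Let $|f|\le1$, with $f=0$ outside $J$. Let $\chi$ be the primitive of $f-(\int f)\mathbf 1_{[a,a+1]}$ with $\chi(a)=0$. Then $\spt\chi\subseteq I$ and $|\chi|,|\chi'|\le2$, and
\[ \int(F-F_0)f=\int F\chi'=-\int\chi h\,d\nu . \]
The functions $\eta_k(x):=\max\{1-|x-a-k|,0\}$, $k\in\Z$, form a partition of unity. Each $\eta_k\chi h$ is supported in $I_k:=I\cap[a+k-1,a+k+1]$ and has Lipschitz constant at most $4\|h\|_{\infty,I_k}+2\|h'\|_{\infty,I_k}$. Summing over $k$ gives $|\int\chi h\,d\nu|\le c\|\nu\|_I[h]_I$. Now take the supremum over $f$.
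\end{proof}

\section{Growth of solutions}

Let $y$ solve $H_\mu y=zy$, let $J$ be a unit interval and $N\ge2+|\mu-z\lambda|(J)$. By \cite[Lemma~3.4]{SV}, applied to the restriction of $\mu-z\lambda$ to $J$,
\begin{equation}\label{eq:local}
 \|y'\|_{\infty,J}\le N\|y\|_{\infty,J}\le\sqrt3\,N^{3/2}\|y\|_{2,J}.
\end{equation}
Hence, if $y_1,y_2$ solve two such equations and $N$ is admissible for both on all $J\in\cJ(I)$, then
\begin{equation}\label{eq:prod}
 [y_1y_2]_I\le9N^2\sum_{J\in\cJ(I)}\|y_1\|_{2,J}\|y_2\|_{2,J}.
\end{equation}

For $z\in\C$ and $M\ge0$ we define
\[ \Lambda(z,M):=\inf_{b>0}\frac{|z-b^2|+M}{2b}. \]
The next lemma uses the energy from \cite[Proposition~4.5]{SV}, but keeps the cancellation between $b^2$ and $z$.

\begin{lemma}\label{lem:growth}
Let $y$ solve $H_\mu y=zy$, let $b>0$ and $\phi(t):=b^2|y(t)|^2+|y'(t+)|^2$. Then
\[ \phi(t)\le\phi(s)\exp\Bigl(\tfrac1b\bigl(|z-b^2|(t-s)+|\mu|((s,t])\bigr)\Bigr)\qquad(s<t). \]
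In particular, $\gamma_\mu(z)\le\Lambda(z,M)$ if $M_\mu\le M$.
\end{lemma}

\begin{proof}
Let $y\ne0$ and $\tau:=\mu+(b^2-z)\lambda$. The function $\phi$ is locally of bounded variation and locally bounded away from $0$. Off the atoms of $\mu$ we have $d\phi=2\Re(\overline{y'}y\,d\tau)$, and $2|yy'|\le\phi/b$. By the chain rule, the continuous part of $d\ln\phi$ is at most $|\tau|/b$.

At an atom $t$ of mass $m$ we have $y'(t+)=y'(t-)+my(t)$. The logarithmic derivative of $r\mapsto b^2|y(t)|^2+|y'(t-)+rmy(t)|^2$ on $[0,1]$ is at most $|m|/b$, so the jump of $\ln\phi$ is at most $|m|/b$. Thus $d\ln\phi\le|\tau|/b$, and both assertions follow.
\end{proof}

\begin{lemma}\label{lem:dual}
One has $\Lambda(z,M)=\max\{\Re w;\ |z+w^2|\le M\}$. For real $z$,
\begin{equation}\label{eq:real}
 \Lambda(z,M)=\begin{cases}\sqrt{M-z}&\text{if }z\le M/2,\\ M/(2\sqrt z)&\text{if }z>M/2.\end{cases}
\end{equation}
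Consequently, for $C>0$,
\[ \cR(C,M)=\{z;\ \Lambda(z,M)\ge C\},\qquad \cR(C,M)\cap\R=(-\infty,E(C,M)]. \]
\end{lemma}

\begin{proof}
The identity $|b^2+w^2|^2=4b^2(\Re w)^2+(b^2-|w|^2)^2$ gives $2b\Re w\le|b^2-z|+|z+w^2|$. So $\Lambda:=\Lambda(z,M)$ is at least the maximum. For $M=0$ equality follows by letting $b\to|w|$, where $w^2=-z$ and $\Re w\ge0$.

For $M>0$ the infimum is attained at some $b$. There the nonnegative function $r\mapsto|r^2-z|+M-2\Lambda r$ vanishes. If $b^2\ne z$, put $\xi:=(b^2-z)/|b^2-z|$; differentiation gives $b\Re\xi=\Lambda$. If $b^2=z$, the right derivative gives $b\ge\Lambda$, and we choose $\xi$ with $|\xi|=1$ and $b\Re\xi=\Lambda$. In both cases $b^2-z=(2\Lambda b-M)\xi$. Then $w:=b\xi$ satisfies $\Re w=\Lambda$ and
\[ z+w^2=z+b^2(2\xi\Re\xi-1)=M\xi . \]

For real $z$ the infimum is approached as $b^2\to\max\{z,M-z\}$, which gives \eqref{eq:real}. The last assertions follow.
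\end{proof}

\section{Gordon's theorem and the eigenvalue-free region}

For $p\ge1$ let
\[ N_\mu(p):=1+\sup\{|\mu|(J);\ J\subseteq[-p,2p]\text{ a unit interval}\}. \]
This is bounded if $\mu\in\M$, and it is $O(p)$ if $M_\mu<\infty$.

The idea of using the Wronskian of an eigenfunction and its translate is taken from \cite{Li2}. We apply it to the sum of two opposite translates. Then no perturbed transfer matrices have to be compared, and only one growing solution enters.

\begin{theorem}\label{thm:crit}
Let $\mu\in\Mloc$, let $z\in\C$ be an eigenvalue of $H_\mu$ with eigenfunction $u$, and let $v$ be a solution of $H_\mu v=zv$ that is linearly independent of $u$. Then
\[ X_p:=N_\mu(p)^3\,\omega_\mu(p)\,\|v\|_{L_2(0,p)}\longrightarrow\infty\qquad(p\to\infty). \]
\end{theorem}

\begin{proof}
We normalize $W(u,v)=1$ and abbreviate $N:=N_\mu(p)$, $\omega:=\omega_\mu(p)$. Constants may depend on $z$ and $u$, but not on $p$. Put
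\[ u_\pm:=u(\cdot\pm p),\qquad \nu_\pm:=\mu(\cdot\pm p)-\mu,\qquad f:=u_++u_-. \]
Then $\|\nu_+\|_{[-p,p]}=\|\nu_-\|_{[0,2p]}=\omega$. Every solution $y$ satisfies $W(y,u_\pm)'=yu_\pm\nu_\pm$. Since $W(u,v)=1$, we have almost everywhere
\begin{equation}\label{eq:AB}
 f=Av-Bu,\qquad A:=W(u,f),\quad B:=W(v,f).
\end{equation}

Let $F:=W(u,u_+)$. Then $W(u,u_-)=-F(\cdot-p)$, so $A=F-F(\cdot-p)$. We apply Lemma~\ref{lem:prim} to $F$ on $[-p,p]$; the constant $F_0$ cancels in $A$. With \eqref{eq:prod} we obtain, for all unit intervals $J\subseteq[0,p]$,
\[
 \|A\|_{1,J}\le cN^2\omega\,\sigma_p,\qquad
 \sigma_p:=\sum_{J'\in\cJ([-p,p])}\|u\|_{2,J'}\|u_+\|_{2,J'} .
\]
Splitting the sum at $-p/2$ and using the Cauchy--Schwarz inequality shows that $\sigma_p\to0$.

Next we apply Lemma~\ref{lem:prim} to $W(v,u_+)$ and $W(v,u_-)$ on $[0,p]$. By \eqref{eq:prod} and Cauchy--Schwarz there is $b_p\in\C$, independent of $J$, such that
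\[ \|B-b_p\|_{1,J}\le cN^2\omega\,\|v\|_{L_2(0,p)} . \]
Bounding $u$ and $v$ on $J$ by \eqref{eq:local}, we deduce from \eqref{eq:AB} that
\begin{equation}\label{eq:key}
 \|f+b_pu\|_{1,J}\le cX_p\bigl(\sigma_p+\|u\|_{2,J}\bigr).
\end{equation}

Suppose that $X_p$ stays bounded along a sequence $p\to\infty$. Take $J=[0,1]$ in \eqref{eq:key}. Since $\|f\|_{1,J}\to0$ and $\|u\|_{1,J}>0$, the numbers $b_p$ are bounded along the sequence. Taking $J=[p-1,p]$ now gives $\|f\|_{1,[p-1,p]}\to0$. But this norm tends to $\|u\|_{1,[-1,0]}>0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:lyap}
Let $\mu\in\Mloc$ with $\ln N_\mu(p)=o(p)$. Then $H_\mu$ has no eigenvalue $z$ with $\gamma_\mu(z)<C_\mu$.
\end{corollary}

\begin{proof}
Every solution satisfies $\|v\|_{L_2(0,p)}\le e^{(\gamma_\mu(z)+o(1))p}$. Hence $\liminf X_p=0$.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{thm:region}
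Let $C>0$, $M\ge0$, and let $\mu\in\Mloc$ satisfy $C_\mu\ge C$ and $M_\mu\le M$. Then all eigenvalues of $H_\mu$ lie in $\cR(C,M)$. Equivalently, none of the discs
\[ |z-b^2|<2Cb-M\qquad(b>0) \]
contains an eigenvalue. In particular, all real eigenvalues are at most $E(C,M)$.
\end{theorem}

\begin{proof}
For an eigenvalue $z$, Corollary~\ref{cor:lyap} and Lemma~\ref{lem:growth} give $C\le\gamma_\mu(z)\le\Lambda(z,M)$. Now use Lemma~\ref{lem:dual}.
\end{proof}

Since $|\zeta-w^2|\ge C^2-M$ for $|\zeta|\le M$ and $\Re w\ge C$, this contains the bound \eqref{eq:disc}. For $M=0$ the eigenvalue-free region is the whole inside of the parabola $\Re z=(\operatorname{Im}z)^2/(4C^2)-C^2$.

\medskip

We turn to quasiperiodic measures. Let $\alpha>0$ be irrational, and let $\mu_1,\mu_2\in\Mloc$ have periods $1$ and $\alpha$. Put
\[
 |t|_\alpha:=\dist(t,\alpha\Z),\qquad \beta(\alpha):=\limsup_{n\to\infty}\frac{-\ln|n|_\alpha}{n}.
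\]
The measures $\mu^\theta:=\mu_1+\mu_2(\cdot+\theta)$, $\theta\in\R/\alpha\Z$, satisfy $\mu^\theta(\cdot+n)=\mu^{\theta+n}$ for $n\in\Z$. Let $T^\theta_z$ be their transfer matrices, and let $\langle\cdot\rangle$ denote the mean over $\theta$. By subadditivity, the Lyapunov exponent is
\[ L(z):=\lim_{n\to\infty}\tfrac1n\bigl\langle\ln\|T^\theta_z(n,0)\|\bigr\rangle=\inf_{n\in\N}\tfrac1n\bigl\langle\ln\|T^\theta_z(n,0)\|\bigr\rangle<\infty . \]

\begin{theorem}\label{thm:qp}
The operator $H_{\mu_1+\mu_2}$ has no eigenvalue $z\in\C$ with $L(z)<\beta(\alpha)$.
\end{theorem}

\begin{proof}
Let $\mu:=\mu_1+\mu_2$. By \cite[Remark~2.3(b)]{SV}, translating $\mu_2$ by $t$ changes it by at most $3|t|\,\|\mu_2\|_\unif$ in each seminorm $\|\cdot\|_I$. So $\omega_\mu(n)\le3|n|_\alpha\|\mu_2\|_\unif$ and $C_\mu\ge\beta(\alpha)$. By Corollary~\ref{cor:lyap} it suffices to show $\gamma_\mu(z)\le L(z)$.

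We use the argument of \cite{Fu}, with a norm that is insensitive to atoms. Let
\[ A_n(\theta):=\ln\max\bigl\{\|y\|_{2,[n,n+1]};\ H_{\mu^\theta}y=zy,\ \|y\|_{2,[0,1]}=1\bigr\}. \]
Then $A_{n+k}(\theta)\le A_n(\theta)+A_k(\theta+n)$. By \eqref{eq:local} and Lemma~\ref{lem:growth}, $A_n(\theta)-\ln\|T^\theta_z(n,0)\|$ is bounded uniformly in $n$ and $\theta$.

Each $A_n$ is upper semicontinuous. Indeed, if $\theta_j\to\theta$, the maximizers are bounded and uniformly Lipschitz on $[0,n+1]$. A subsequence converges uniformly, and the limit is a solution for $\mu^\theta$ because $\mu^{\theta_j}\to\mu^\theta$ vaguely.

Approximating $A_n$ from above by continuous functions and using equidistribution of $(jn)_j$ modulo $\alpha$, we get
\[ \limsup_{k\to\infty}\frac{A_{kn}(0)}{kn}\le\limsup_{k\to\infty}\frac1{kn}\sum_{j=0}^{k-1}A_n(jn)\le\frac{\langle A_n\rangle}{n}. \]
The left side equals $\gamma_\mu(z)$, and the right side tends to $L(z)$ as $n\to\infty$.
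\end{proof}

\section{Sharpness of the region}

In this section we show that no point can be removed from $\cR(C,M)$, even for uniformly locally bounded measures, and that Theorem~\ref{thm:crit} is optimal. As in \cite[Section~6]{SV}, we build the eigenfunction first, from smaller and smaller copies of one bump. The new ingredient is a periodic background for which Lemma~\ref{lem:growth} is an equality.

\begin{theorem}\label{thm:sharp}
Let $C>0$, $M\ge0$ and $z\in\cR(C,M)$. Let $h$ be a positive function with $h(p)\to\infty$ as $p\to\infty$. Then there is $\mu\in\M$, real if $z$ is real, such that $z$ is an eigenvalue of $H_\mu$,
\[ M_\mu^\unif\le M,\qquad C_\mu\ge C, \]
and $\liminf_{p\to\infty}\omega_\mu(p)\|v\|_{L_2(0,p)}/h(p)=0$ for all solutions $v$ of $H_\mu v=zv$.
\end{theorem}

\begin{proof}
(i) \emph{The background.} Let $\Lambda:=\Lambda(z,M)\ge C$. If $z\notin\R$, let $w$ be a maximizer in Lemma~\ref{lem:dual}. If $z\in\R$ and $z\le M/2$, let $w:=\sqrt{M-z}$. In these two cases put $\mu_0:=(z+w^2)\lambda$, $\ell:=1$ and $\rho:=e^w$.

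If $z\in\R$ and $z>M/2$, then $M>0$ by \eqref{eq:real}. Put $w:=\sqrt z$, and define $a,\ell>0$ by $\ell=a+\pi/w$ and $2za=M\ell$. Let $\mu_0$ be $\ell$-periodic, with density $2z$ on $[0,a)$ and $0$ on $[a,\ell)$. The transfer matrix across $[a,\ell]$ is minus the identity. Put $\rho:=-e^{wa}$.

In all cases $\mu_0$ is $\ell$-periodic, $|\mu_0|((0,\ell])\le M\ell$ and $|\rho|=e^{\Lambda\ell}$. The solutions $y_\pm$ of $H_{\mu_0}y=zy$ that equal $e^{\mp wx}$ for small $x\ge0$ satisfy $y_\pm(\cdot+\ell)=\rho^{\mp1}y_\pm$. Hence
\[ G(x,t):=\tfrac1{2w}\,y_-(\min\{x,t\})\,y_+(\max\{x,t\}) \]
solves $(-\Delta+\mu_0-z)G(\cdot,t)=\delta_t$, and
\[ |G(x,t)|\le ce^{-\Lambda|x-t|},\qquad G(n\ell,k\ell)=\tfrac1{2w}\rho^{-|n-k|}\quad(n,k\in\Z). \]

(ii) \emph{The eigenfunction.} Start with $S_0:=\{0\}$ and $a_0:=1$. Given $S_{m-1}\subseteq\Z$, we choose an integer $l_m\ge2\diam S_{m-1}+8^m$ and set
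\[
 S_m:=S_{m-1}+\{-1,0,1,2\}\,l_m,\qquad a_{n+jl_m}:=2^{-m}a_n\quad(n\in S_{m-1},\ j=-1,1,2).
\]
Let $S:=\bigcup_mS_m$. Then $\sum_{n\in S}a_n=\prod_m(1+3\cdot2^{-m})<\infty$. For each $m$, the set $S$ is a union of translates of $S_m$, separated by gaps of length at least $l_{m+1}/2$.

For $n\in S_m$ put $r_m(n):=a_n^{-1}\sum_{k\in S_m}a_k\rho^{-|n-k|}$. The four copies of $S_{m-1}$ in $S_m$ are at least $l_m-\diam S_{m-1}$ apart. Therefore
\[
 |r_m(n+jl_m)-r_{m-1}(n)|\le\eta_m:=K_m|\rho|^{-l_m}\qquad(n\in S_{m-1},\ j=-1,0,1,2),
\]
where $K_m$ depends only on the previous steps. We take $l_m$ so large that $\eta_m\le\eta_{m-1}/2$, with $\eta_0:=1/2$. Since $r_0(0)=1$, the limits $r(n):=\lim_mr_m(n)$ satisfy
\begin{equation}\label{eq:r}
 |r(n)-1|\le\tfrac12\quad(n\in S),\qquad |r(n+jl_m)-r_{m-1}(n)|\le2\eta_m\quad(n\in S_{m-1}),
\end{equation}
again for $j=-1,0,1,2$. Define
\[ u:=\sum_{n\in S}a_nG(\cdot,n\ell)\in L_2(\R),\qquad \mu:=\mu_0-\sum_{n\in S}\frac{2w}{r(n)}\,\delta_{n\ell}. \]
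Then $u(n\ell)=a_nr(n)/(2w)\ne0$ for $n\in S$, and so $H_\mu u=zu$. The measure $\mu$ is real if $z$ is. Its atoms have modulus at most $4|w|$, so $\mu\in\M$. An interval shorter than $l_{m+1}/2$ contains at most $4^m$ points of $S$, so $M_\mu^\unif\le M$.

(iii) \emph{The Gordon condition.} Let $p_m:=l_m\ell$. We have $S\cap[-l_m,2l_m]\subseteq S_m$. Thus for $|n|\le l_m$ we have $n\in S$ if and only if $n+l_m\in S$, and in that case $|r(n+l_m)-r(n)|\le4\eta_m$ by \eqref{eq:r}. Bounding the seminorm by the total variation gives
\[ \omega_\mu(p_m)\le4^m\cdot32|w|\,K_m\,e^{-\Lambda p_m}. \]
There are at most $4^m$ atoms in $[0,p_m]$, and the transfer matrices of $\mu_0$ are bounded by $ce^{\Lambda|t-s|}$. Hence $\|T_z(t,0)\|\le K_m'e^{\Lambda t}$ on $[0,p_m]$, with $K_m'$ independent of $l_m$. If at each step we also choose $l_m$ so large that
\[ 4^mK_m\le p_m\qquad\text{and}\qquad m4^mK_mK_m'\le h(p_m), \]
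then $C_\mu\ge\Lambda\ge C$, and the last assertion holds along $(p_m)$.
\end{proof}

\section{Sharpness for quasiperiodic measures}

Fix an irrational $\alpha>0$ and write $\beta:=\beta(\alpha)$. For $g>0$ consider
\[ \mu^\theta:=-g\sum_{n\in\Z}\delta_n-g\sum_{n\in\Z}\delta_{\alpha n-\theta},\qquad \mu:=\mu^0 . \]
Let $E_g$ be the bottom of the spectrum of $H_\mu$, and let $L_g:=L(E_g)$.

\begin{theorem}\label{thm:combs}
\textup{(a)} If $L_g>\beta$, then $E_g$ is an eigenvalue of $H_\mu$. The eigenfunction $\psi$ satisfies $\limsup_{|x|\to\infty}|x|^{-1}\ln|\psi(x)|\le\beta-L_g$.

\textup{(b)} The function $g\mapsto L_g$ is continuous. It tends to $0$ as $g\to0$ and to $\infty$ as $g\to\infty$.
\end{theorem}

Together with Theorem~\ref{thm:qp} this gives the following.

\begin{corollary}
For every number $l>\beta(\alpha)$ there are real measures $\mu_1,\mu_2$ with periods $1$ and $\alpha$ such that $H_{\mu_1+\mu_2}$ has an eigenvalue $E$ with $L(E)=l$. In particular, all sums of a $1$-periodic and an $\alpha$-periodic measure are free of eigenvalues if and only if $\beta(\alpha)=\infty$.
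\end{corollary}

The proof of Theorem~\ref{thm:combs} has three ingredients. Positive definiteness of the combs yields a bounded solution at $E_g$. Convexity in $\theta$ bounds the Dirichlet Green functions. Finally, the division into resonant and nonresonant sites familiar from \cite{JL,JK1} turns these bounds into decay.

\begin{lemma}\label{lem:bounded}
The equation $H_\mu\psi=E_g\psi$ has an even solution with $0\le\psi\le\psi(0)=1$.
\end{lemma}

\begin{proof}
For $E<E_g$ let $G_E$ be the Green function of $H_\mu$. Let $R(x):=e^{-\sqrt{-E}|x|}/(2\sqrt{-E})$ be the free one. The form of $H_\mu-E$ is equivalent to that of $-\Delta-E$, and $\mu\le0$. So the Born series converges:
\[ G_E(x,x)=R(0)+\sum_{k\ge1}g^k\sum_\Gamma\sum_{y\in\Gamma}F_k\bigl(y-(x,\dots,x)\bigr). \]
Here $F_k(y):=R(y_1)R(y_2-y_1)\cdots R(y_k-y_{k-1})R(y_k)$, and $\Gamma$ runs through the $2^k$ lattices in $\R^k$ that are products of factors $\Z$ and $\alpha\Z$. The function $F_k$ is continuous and decays exponentially. As a product of positive definite functions it is positive definite. Its periodization over $\Gamma$ thus has nonnegative Fourier coefficients and is maximal at $0$. Hence $G_E(x,x)\le G_E(0,0)=:A_E$.

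We have $G_E(x,t)=y_-(\min\{x,t\})\,y_+(\max\{x,t\})$ with positive solutions $y_\pm$, and $(\ln(y_-/y_+))'(x)=1/G_E(x,x)$ almost everywhere. Therefore
\[
 G_E(x,t)^2=G_E(x,x)\,G_E(t,t)\exp\Bigl(-\Bigl|\int_x^t\frac{ds}{G_E(s,s)}\Bigr|\Bigr)\le A_E^2\,e^{-|x-t|/A_E}.
\]
By Schur's test $\|(H_\mu-E)^{-1}\|\le4A_E^2$, so $A_E\to\infty$ as $E\uparrow E_g$.

The functions $\psi_E:=G_E(\cdot,0)/A_E$ are even, satisfy $0<\psi_E\le\psi_E(0)=1$ and solve $(-\Delta+\mu-E)\psi_E=\delta_0/A_E$. They are uniformly Lipschitz by \eqref{eq:local}. Any locally uniform limit point as $E\uparrow E_g$ is the required solution.
\end{proof}

Write $E_g=-\kappa^2$ with $\kappa>0$. Since $\mu\le-2g\delta_0$, we have $\kappa\ge g$. As a function of $g\in\R$, the bottom of the spectrum is a finite infimum of affine functions, hence continuous. So $\kappa$ is continuous in $g$ and tends to $0$ with $g$.

Put $\|\phi\|_\kappa^2:=\int(|\phi'|^2+\kappa^2|\phi|^2)$. Then
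\begin{equation}\label{eq:Q}
 Q^\theta(\phi):=\|\phi\|_\kappa^2+\int|\phi|^2\,d\mu^\theta\ge0\qquad(\phi\in W_2^1(\R))
\end{equation}
for all $\theta$. Indeed, this holds for $\theta\in\Z$ by translation. These phases are dense modulo $\alpha$, and $Q^\theta(\phi)$ is continuous in $\theta$ for compactly supported $\phi$.

For $a<b$ let $P^\theta(a,b):=y(b)$, where $y$ solves $H_{\mu^\theta}y=E_gy$ with $y(a)=0$ and $y'(a+)=1$. As a function of $a$, it is the solution vanishing at $b$ with slope $-1$. With $s(t):=\sinh(\kappa t)/\kappa$,
\begin{equation}\label{eq:volt}
 P^\theta(a,b)=\sum_{k\ge0}(-g)^k\sum_{a<x_1<\dots<x_k<b}s(x_1-a)s(x_2-x_1)\cdots s(b-x_k),
\end{equation}
where the $x_i$ run through the points of both combs, with multiplicity. So $P^\theta(a,b)$ is continuous in $(\theta,g)$. It cannot vanish: otherwise $y\mathbf 1_{[a,b]}$ would minimize \eqref{eq:Q} and be a solution on $\R$. Thus $y>0$ and $y''\le\kappa^2y$ on $(a,\infty)$, which gives $0<P^\theta(a,b)\le s(b-a)$.

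For $a<x<b$ put
\begin{equation}\label{eq:D}
 D^\theta(a,x,b):=\frac{P^\theta(a,b)}{P^\theta(a,x)P^\theta(x,b)}
 =\min\{Q^\theta(\phi);\ \spt\phi\subseteq[a,b],\ \phi(x)=1\}.
\end{equation}
The second equality follows by integration by parts, the minimizer being $P^\theta(a,\cdot)/P^\theta(a,x)$ on $[a,x]$ and $P^\theta(\cdot,b)/P^\theta(x,b)$ on $[x,b]$. Since $\mu^\theta\le0$,
\begin{equation}\label{eq:Dup}
 D^\theta(a,x,b)\le2\kappa\coth\kappa\qquad\text{if }x-a\ge1\text{ and }b-x\ge1.
\end{equation}

For a lower bound, consider the differences $n-t$ with $n\in\Z\cap(a,b)$ and $t\in(\alpha\Z-\theta)\cap(a,b)$. Let $d_+,d_-\in[0,1/\kappa]$ be maximal such that none of them lies in $(0,d_+)$ or $(-d_-,0)$; we put $d_\pm:=0$ if one of them vanishes. Note that
\begin{equation}\label{eq:dpm}
 d_\pm\ge\min\{1/\kappa,\,d\},\qquad d:=\min_{n\in\Z\cap(a,b)}|n+\theta|_\alpha .
\end{equation}

\begin{lemma}\label{lem:gap}
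The number $\varrho:=\frac g{2\kappa}\max\{\coth\frac\kappa2,\coth\frac{\alpha\kappa}2\}$ is less than $1$, and
\[ D^\theta(a,x,b)\ge\tfrac12(1-\varrho)\,\kappa^3d_+d_- . \]
\end{lemma}

\begin{proof}
For a finite family $(x_i)$, the matrix $K:=\bigl(\frac g{2\kappa}e^{-\kappa|x_i-x_j|}\bigr)$ is $g$ times the Gram matrix of the point evaluations for $\|\cdot\|_\kappa$. So its largest eigenvalue is $\sup_\phi g\sum_i|\phi(x_i)|^2/\|\phi\|_\kappa^2$. By \eqref{eq:Q}, $K\le1$ whenever the family is part of the two combs, at any phase.

Write $K=K_0+X$, where $K_0$ contains the entries within each comb and $X$ those between the combs. By Schur's test the two blocks of $K_0$ have norms at most $\varrho_1:=\frac g{2\kappa}\coth\frac\kappa2$ and $\varrho_2:=\frac g{2\kappa}\coth\frac{\alpha\kappa}2$. Test $K\le1$, for all points in a long interval, with the vector that equals $1$ on the first comb and $r>0$ on the second. Every point has a neighbour in the other comb at bounded distance. Dividing by the length and letting it tend to $\infty$, we get $\varrho_1+cr\le1+r^2/\alpha$ with $c>0$ independent of $r$. Small $r$ gives $\varrho_1<1$, and $\varrho_2<1$ follows in the same way.

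Now take the points in $(a,b)$, and assume $d_+d_->0$. Shift those of the second comb by $r$. This leaves $K_0$ unchanged and turns $X$ into a matrix $X(r)$. For a real unit vector $\xi$ put
\[ f(r):=\xi^TX(r)\xi,\qquad Y:=\xi^T(1-K_0)\xi\ge1-\varrho . \]
Then $f\le Y$ everywhere. For $-d_-<r<d_+$ no two points cross, so $f''=\kappa^2f$ there. By the maximum principle,
\[
 f(0)\le Y\,\frac{\cosh\frac\kappa2(d_+-d_-)}{\cosh\frac\kappa2(d_++d_-)}
 =Y\Bigl(1-\frac{2\sinh\frac{\kappa d_+}2\sinh\frac{\kappa d_-}2}{\cosh\frac\kappa2(d_++d_-)}\Bigr)
 \le Y\Bigl(1-\frac{\kappa^2d_+d_-}4\Bigr).
\]
Hence $1-K\ge\frac14(1-\varrho)\kappa^2d_+d_-$. This means that $Q^\theta(\phi)\ge\frac14(1-\varrho)\kappa^2d_+d_-\|\phi\|_\kappa^2$ if $\spt\phi\subseteq[a,b]$. Since $\|\phi\|_\kappa^2\ge2\kappa|\phi(x)|^2$, the assertion follows from \eqref{eq:D}.
\end{proof}

Let $\Phi_n(\theta):=\ln P^\theta(0,n)$. We claim that, for fixed $g$,
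\begin{equation}\label{eq:Phi}
 \Phi_n(\theta)\le\ln\|T^\theta_{E_g}(n,0)\|\le\Phi_n(\theta)+c .
\end{equation}
The first inequality holds because $P^\theta(0,n)$ is an entry of the transfer matrix. For the second, note that $P^\theta(k,k+1)$ is bounded above and away from $0$, uniformly in $k\in\Z$ and $\theta$. So the solutions $P^\theta(-1,\cdot)$ and $P^\theta(0,\cdot)$ have bounded data at $0$ and Wronskian bounded away from $0$. For the same reason, the data of a solution at $n$ are controlled by its values at $n$ and $n+1$. Thus the norm is at most $c\max P^\theta(i,n+j)$ over $i\in\{-1,0\}$, $j\in\{0,1\}$. By \eqref{eq:D} and \eqref{eq:Dup} this is at most $cP^\theta(0,n)$, which proves the claim. In particular,
\[ \langle\Phi_n\rangle/n\to L_g\qquad\text{and}\qquad\langle\Phi_n\rangle\ge nL_g-c . \]

\begin{proof}[Proof of Theorem~\ref{thm:combs}\textup{(b)}]
From $P^\theta(0,n)\le s(n)$ we get $0\le L_g\le\kappa$, so $L_g\to0$ as $g\to0$. By \eqref{eq:D},
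\begin{equation}\label{eq:series}
 L_g=\langle\Phi_1\rangle+\sum_{j\ge1}2^{-j}\bigl\langle\ln D^\theta(0,2^{j-1},2^j)\bigr\rangle ,
\end{equation}
and each term is continuous in $g$. For the interval $(0,2^j)$, the proportion of phases with $d<t$ in \eqref{eq:dpm} is at most $2^{j+1}t/\alpha$. So Lemma~\ref{lem:gap} and \eqref{eq:Dup} give
\[
 \ln\tfrac{(1-\varrho)\kappa}2-2-2\ln^+\tfrac{2^{j+1}}{\alpha\kappa}\le\bigl\langle\ln D^\theta(0,2^{j-1},2^j)\bigr\rangle\le\ln(2\kappa\coth\kappa).
\]
Hence \eqref{eq:series} converges locally uniformly, and $L_g$ is continuous.

For large $g$ we have $\varrho\le2/3$, because $\kappa\ge g$. Then $L_g\ge\langle\Phi_1\rangle-c$ with $c$ independent of $g$. Formula \eqref{eq:volt} is the expansion of $P^\theta(0,1)=s(1)\det(1-K^{\rm D})$. Here $K^{\rm D}$ is $g$ times the matrix of the Dirichlet Green function of $-\Delta+\kappa^2$ on $(0,1)$, evaluated at the atoms. There are at most $1+1/\alpha$ atoms, all in the second comb, so $0\le K^{\rm D}\le\varrho$. Thus $\Phi_1\ge\ln s(1)-(1+1/\alpha)\ln3\to\infty$ as $g\to\infty$.
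\end{proof}

From now on $g$ is fixed, $L:=L_g$, and we omit $\theta=0$ from the notation. Let $(q_k)$ be the continued fraction denominators of $1/\alpha$. We use the standard bounds
\begin{equation}\label{eq:cf}
 |n|_\alpha\ge\frac\alpha{2q_k}\quad(0<|n|<q_k),\qquad |q_k|_\alpha\le\frac\alpha{q_{k+1}} .
\end{equation}

\begin{lemma}\label{lem:nonres}
Let $\eps>0$, and let $q=q_k$ be sufficiently large. If $a<b$ are integers with $b-a\le q$, and $|n|_\alpha\ge\alpha/(4q)$ for all integers $n\in(a,b)$, then
\[ P(a,b)\ge e^{L(b-a)-\eps q}. \]
\end{lemma}

\begin{proof}
Let $\mathcal P_j$ be the partition of $(a,b)$ at the points of $a+2^j\N$. Fix $j_0\ge1$ and put $\ell:=2^{j_0}$. Each interval of $\mathcal P_j$ either belongs to $\mathcal P_{j-1}$ or splits into two intervals of $\mathcal P_{j-1}$. By \eqref{eq:D}, $\ln P(a,b)$ equals $\sum_{I\in\mathcal P_{j_0}}\ln P(I)$ plus one term $\ln D$ for each splitting at a level $j>j_0$. Only levels with $2^j\le2q$ occur, and level $j$ has at most $m_j:=3q2^{-j}$ intervals.

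By \eqref{eq:cf} the integers in $(a,b)$ are $\alpha/(2q)$-separated modulo $\alpha$. With the hypothesis, it follows that the $i$-th smallest of the numbers $|n|_\alpha$, $a<n<b$, is at least $\alpha i/(8q)$. The intervals of one level are disjoint. So by \eqref{eq:dpm} and Lemma~\ref{lem:gap}, the terms $\ln D$ of level $j$ sum to at least
\[ -\sum_{1\le i\le m_j}\Bigl(c+2\ln\frac{3q}i\Bigr)\ge-cm_j-2m_j\ln\frac{3eq}{m_j}\ge-cq\,j2^{-j}. \]
All levels $j>j_0$ together contribute at least $-cq\,j_02^{-j_0}$.

Let $m:=\lfloor(b-a)/\ell\rfloor$. The function $\Phi_\ell$ is continuous, so its ergodic averages under rotation by $\ell$ modulo $\alpha$ converge uniformly. Hence, with constants $c_\ell$ depending on $\ell$,
\[
 \sum_{I\in\mathcal P_{j_0}}\ln P(I)\ge\sum_{i=0}^{m-1}\Phi_\ell(a+i\ell)-c_\ell\ge m(\langle\Phi_\ell\rangle-1)-c_\ell\ge L(b-a)-\frac{cq}\ell-c_\ell .
\]
Choose first $j_0$ and then $q$ large.
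\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:combs}\textup{(a)}]
Let $\psi$ be the solution from Lemma~\ref{lem:bounded}. For $a<t<b$,
\begin{equation}\label{eq:poisson}
 \psi(t)=\frac{P(t,b)\psi(a)+P(a,t)\psi(b)}{P(a,b)}=\frac1{D(a,t,b)}\Bigl(\frac{\psi(a)}{P(a,t)}+\frac{\psi(b)}{P(t,b)}\Bigr).
\end{equation}
In particular $\psi\le c(\psi(n)+\psi(n+1))$ on $[n,n+1]$. As $\psi$ is even, it suffices to estimate $\psi(x)$ for large $x\in\N$.

Let $\eps>0$ be so small that $\vartheta:=L-\beta-3\eps>0$. Define $q=q_k$ by $q_k\le24x<q_{k+1}$; then $q\to\infty$ as $x\to\infty$. Write an integer $n\in(0,6x]$ as $n=iq+r$ with $0\le r<q$. By \eqref{eq:cf}, $i|q|_\alpha\le\alpha/(4q)$. Therefore, for large $x$,
\begin{equation}\label{eq:res}
 |n|_\alpha\ge\frac\alpha{4q}\quad\text{if }r\ne0,\qquad |n|_\alpha\ge|q|_\alpha\ge e^{-(\beta+\eps)q}\quad\text{if }r=0 .
\end{equation}

Let $0\le a<t<b\le6x$ be integers such that $(a,b)$ contains no multiple of $q$. Then $D(a,t,b)\ge cq^{-2}$ by Lemma~\ref{lem:gap}. By Lemma~\ref{lem:nonres} and \eqref{eq:poisson},
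\begin{equation}\label{eq:nr}
 \psi(t)\le e^{2\eps q}\bigl(e^{-L(t-a)}\psi(a)+e^{-L(b-t)}\psi(b)\bigr).
\end{equation}
If $2x\le q$, we take $(a,t,b)=(0,x,2x)$ and obtain $\psi(x)\le2e^{(48\eps-L)x}$.

Now let $q<2x$ and $j:=\lceil x/q\rceil$, so that $2jq\le6x$. For $0<i<2j$ consider the interval $((i-1)q,(i+1)q)$. By \eqref{eq:res}, at most one of the differences defining $d_\pm$ has modulus below $\alpha/(4q)$, and that one has modulus at least $|q|_\alpha$. Hence $d_+d_-\ge cq^{-1}e^{-(\beta+\eps)q}$. Lemma~\ref{lem:nonres} applies to both halves of the interval. So Lemma~\ref{lem:gap} and \eqref{eq:poisson} give, for large $x$,
\[ \psi(iq)\le e^{-\vartheta q}\max\{\psi((i-1)q),\,\psi((i+1)q)\}\qquad(0<i<2j). \]
Iterating and using $\psi\le1$, we find $\psi(iq)\le e^{-\vartheta iq}$ for $0\le i\le j$. Either $x=jq$, or we apply \eqref{eq:nr} on $((j-1)q,jq)$. In both cases
\[ \psi(x)\le2e^{2\eps q-\vartheta x}\le2e^{(4\eps-\vartheta)x}. \]
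Since $\eps$ was arbitrary, $\limsup_{x\to\infty}x^{-1}\ln\psi(x)\le\beta-L<0$. Thus $\psi\in L_2(\R)$.
\end{proof}

\begin{remark}
Although $\mu$ is even, the transition occurs at $\beta$, not at the value $2\beta$ found in \cite{Li3} for even $C^2$ sampling functions. The reason is visible in Lemma~\ref{lem:gap}: separating two coinciding atoms costs an energy that is linear in their distance, rather than quadratic.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AYZ} A.~Avila, J.~You and Q.~Zhou, Sharp phase transitions for the almost Mathieu operator. Duke Math. J. 166 (2017), 2697--2718.

\bibitem{DS} D.~Damanik and G.~Stolz, A generalization of Gordon's theorem and applications to quasiperiodic Schr\"odinger operators. arXiv:math-ph/0005015.

\bibitem{Fu} A.~Furman, On the multiplicative ergodic theorem for uniquely ergodic systems. Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 797--815.

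\bibitem{Go} A.~Ya.~Gordon, The point spectrum of the one-dimensional Schr\"odinger operator. Uspekhi Mat. Nauk 31 (1976), no.~4, 257--258.

\bibitem{HM} R.~O.~Hryniv and Ya.~V.~Mykytyuk, Schr\"odinger operators with singular Gordon potentials. arXiv:math/0109130.

\bibitem{JK1} S.~Jitomirskaya and I.~Kachkovskiy, Sharp arithmetic localization for quasiperiodic operators with monotone potentials. arXiv:2407.00703.

\bibitem{JK2} S.~Jitomirskaya and I.~Kachkovskiy, Sharp arithmetic delocalization for quasiperiodic operators with potentials of semi-bounded variation. arXiv:2408.16935.

\bibitem{JLS} S.~Jitomirskaya, N.~Levi and T.~Stoiber, (Sharp arithmetic) localization beyond transversality. arXiv:2610.17139.

\bibitem{JL} S.~Jitomirskaya and W.~Liu, Universal hierarchical structure of quasiperiodic eigenfunctions. Ann. of Math. (2) 187 (2018), 721--776.

\bibitem{Li1} W.~Liu, Continuous quasiperiodic Schr\"odinger operators with Gordon type potentials. J. Math. Phys. 59 (2018), 063501.

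\bibitem{Li2} W.~Liu, A new proof of the sharp Gordon's lemma: no eigenvalues for Schr\"odinger operators with almost repetition potentials. arXiv:2501.03157.

\bibitem{Li3} W.~Liu, A doubled Gordon threshold for palindromic quasiperiodic Schr\"odinger operators. arXiv:2607.24188.

\bibitem{Se1} C.~Seifert, Gordon type theorem for measure perturbation. Electron. J. Differential Equations (2011); arXiv:1608.02458.

\bibitem{Se2} C.~Seifert, A quantitative version of Gordon's theorem for Jacobi and Sturm--Liouville operators. arXiv:1407.7351.

\bibitem{Se3} C.~Seifert, On eigenvalue bounds for a general class of Sturm--Liouville operators. arXiv:1608.02219.

\bibitem{SV} C.~Seifert and H.~Vogt, A weak Gordon type condition for absence of eigenvalues of one-dimensional Schr\"odinger operators. Integral Equations Operator Theory 78 (2014), 383--405. Numbering as in arXiv:1305.1843.

\end{thebibliography}

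\end{document}
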